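\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{HOD of $L(\wp(\bR))[\mu]$ without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $\AD_\bR$ and $V=L(\wp(\bR))[\mu]$, where $\mu$ is a nonprincipal $\bR$-complete ultrafilter on $\Theta$. We show that $\HOD$ is obtained by adjoining $\mu$ to the $\HOD$ of $L(\wp(\bR))$, that the two models agree below $\Theta$, and that the $\bR$-complete ultrafilters on $\Theta$ are wellordered by the Ketonen order. Atmai and Sargsyan computed $\HOD$ when $V$ is a minimal model of $\AD_\bR+$``$\Theta$ is measurable''. We assume neither minimality nor any form of mouse capturing, and $\mu$ need not be normal.
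\end{abstract}

The analysis of $\HOD$ under determinacy has two parts. Below $\Theta$, one tries to represent $\HOD$ as a direct limit of mice, as in \cite{Sa} and \cite{St}. One must then describe what lies above $\Theta$. Woodin did this for $L(\bR)$, and Trang \cite{Tr} did it for models of the form $L(\wp(\bR))$ up to the minimal model of $\AD_\bR+$``$\Theta$ is regular''. Atmai and Sargsyan \cite{AS} went beyond $L(\wp(\bR))$ by allowing a measure on $\Theta$.

\begin{definition}
A \emph{measure on $\Theta$} is a nonprincipal ultrafilter on $\Theta$ that is closed under intersections of families indexed by $\bR$. The theory $\Theta ms$ is $\AD_\bR+$``there is a normal measure on $\Theta$''. A model of $\Theta ms$ is \emph{minimal} if none of its proper inner models contains all its reals and satisfies $\Theta ms$.
\end{definition}

The main theorem of \cite{AS} states that in a minimal model of $\Theta ms$, $\HOD=L[\M_\mu,E_\mu]$, where $\M_\mu$ is a hod premouse and $E_\mu$ is an extender derived from a normal measure $\mu$. Minimality is what makes the hod mice of \cite{Sa} available there. Their comparison theory is used twice: to see that $\mu$ adds no bounded subsets of $\Theta$ to $\HOD$, and to single out a definable measure.

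We prove both facts from $\AD_\bR$ alone, and so compute $\HOD$ in \emph{every} model of $\AD_\bR$ of the form $L(\wp(\bR))[\mu]$, relative to the $\HOD$ of $L(\wp(\bR))$. There is no bound on the size of $\wp(\bR)$ or on the Mitchell order of $\mu$. The formula $\HOD=L[\M_\mu,E_\mu]$ follows whenever the $\HOD$ of $L(\wp(\bR))$ is a premouse below $\Theta$. We also show that $\mu$, when normal, is the largest normal measure in the Mitchell order. In particular, a minimal model has exactly one normal measure on $\Theta$.

The closest earlier work on comparing measures without fine structure concerns the Ultrapower Axiom, which amounts to the linearity of the Ketonen order. Kunen showed that ultrafilters on ordinals below $\Theta$ are ordinal definable, and Goldberg \cite{Go} proved from $\AD^+$ that the Ultrapower Axiom holds below $\Theta$. Under $\AD^++V=L(\wp(\bR))$, Woodin proved it in $\HOD$, and Goldberg and Sargsyan \cite{GS} proved it in $\HOD_s$ for every $\omega$-sequence $s$ of ordinals. These results do not reach a measure on $\Theta$, since $L(\wp(\bR))$ has none.

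Our Lemma~\ref{lift} plays the role of the close embeddings in Woodin's argument, as presented in \cite[\S2]{GS}. That argument also builds countable models by omitting types and maps them to models whose sets of reals form a Wadge initial segment. Its maps come from genericity iterations. Ours come from homogeneity systems, and they are coherent under end extensions at $\Theta$. This coherence allows a perfect set argument to replace the comparison of mice.

\section{The main theorem}

Throughout, $M=L(\wp(\bR))$, and $\Gamma_\beta$ is the collection of sets of reals of Wadge rank less than $\beta$. Let $\hh$ be the set of all $x$ such that the transitive closure of $\{x\}$ is a surjective image of $\bR$. Then $\hh\in M$, and the ordinals of $\hh$ are those below $\Theta$. Let $T\subseteq\Theta$ code, in the natural way, the theory of $(\hh,\in)$ with ordinal parameters. Clearly $T\in\HOD^M$.

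For measures $\nu_0,\nu_1$ on $\Theta$, the \emph{Ketonen order} puts $\nu_0<_k\nu_1$ if there are ultrafilters $U_\alpha$ on $\alpha$, defined for $\nu_1$-almost all $\alpha$, such that for all $Y\subseteq\Theta$,
\[
Y\in\nu_0\iff\{\alpha: Y\cap\alpha\in U_\alpha\}\in\nu_1 .
\]
For normal measures, the \emph{Mitchell order} puts $\nu_0\lhd\nu_1$ if $\nu_0\cap\HOD$ belongs to $\Ult(\HOD,\nu_1\cap\HOD)$.

\begin{theorem}[Main Theorem]\label{main}
Assume $\mathrm{ZF}+\AD_\bR$ and $V=L(\wp(\bR))[\mu]$, where $\mu$ is a measure on $\Theta$.
\begin{enumerate}
\item $\HOD^M=L[T]$ and $\HOD=L[T,\mu]$. Moreover, $V_\Theta\cap\HOD=V_\Theta\cap\HOD^M$.
\item The measures on $\Theta$ are wellordered by $<_k$. Hence each of them is ordinal definable.
\item The normal measures on $\Theta$ are wellordered by $\lhd$. If $\mu$ is normal, it is the largest one.
\item Suppose that $\mu$ is normal and that $\cH\in\HOD^M$ is a hod premouse with universe $V_\Theta\cap\HOD^M$. Let $j$ be the ultrapower map of $\HOD$ by $\mu\cap\HOD$. Let $\M_\mu=j(\cH)|(\Theta^{++})^{j(\cH)}$, and let $E_\mu$ be the $(\Theta,(\Theta^+)^{\M_\mu})$-extender derived from $j$. Then $\HOD=L[\M_\mu,E_\mu]$.
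\end{enumerate}
\end{theorem}

In a minimal model, the premouse $\cH$ of clause 4 is provided by \cite{Sa}, and clause 4 is then the main theorem of \cite{AS}. Steel \cite{St} showed that under $\AD_\bR$ and Hod Pair Capturing, $V_\Theta\cap\HOD$ is the universe of a least branch premouse. So clause 4 also applies whenever $M$ satisfies Hod Pair Capturing. Clauses 1--3 need no such hypothesis.

Subsections~\ref{s:refl} and~\ref{s:vop} compute $\HOD_\mu$. The main difficulty is to eliminate the parameter $\mu$. For this, Subsections~\ref{s:hom} and~\ref{s:lift} construct a canonical map from certain countable models into $\hh$ that preserves ordinal definability. In Subsection~\ref{s:comp} we apply these maps to end extensions of a countable hull. If the images of some subset of $\Theta$ always depended on the extension chosen, there would be a perfect set of ordinal definable sets. Once the images no longer depend on it, two measures can be compared by comparing two ordinals.

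Write $(*)$ for $\mathrm{ZF}+\DC+\AD_\bR+$``$\Theta$ is regular''. Regularity means that every map from $\bR$ to $\Theta$ is bounded, and it follows from the existence of a measure on $\Theta$. Besides Wadge's lemma and Martin's cone theorem, we use the following known consequences of $(*)$.

\begin{itemize}
\item[(F1)] (Moschovakis; see \cite[\S28]{Ka}.) For $\lambda<\Theta$, $\wp(\lambda)$ is a surjective image of $\bR$.
\item[(F2)] (Kunen; see \cite[\S28]{Ka}.) Every ultrafilter on an ordinal $\lambda<\Theta$ is countably complete and ordinal definable. Every family of subsets of $\lambda$ with the countable intersection property extends to an ultrafilter.
\item[(F3)] (Solovay \cite{So}.) For every $A\subseteq\bR$, some set of reals is not ordinal definable from $A$ and a real. Also, the club filter on $\wp_{\omega_1}(\bR)$ is a normal fine countably complete ultrafilter. Here a set is in the club filter if it contains all nonempty countable sets closed under some $G:\bR^{<\omega}\to\bR$.
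\item[(F4)] (\cite{KKMW}; see also \cite{Ja}.) The cardinals $\kappa$ with $\kappa\to(\kappa)^\kappa_2$ are cofinal in $\Theta$. Fix such a $\kappa$ and a wellorder $L$ of type less than $\kappa$. A function $h:L\to\kappa$ has the \emph{correct type} if it is strictly increasing, everywhere discontinuous and of uniform cofinality $\omega$. The sets that, for some club $C\subseteq\kappa$, contain every $h:L\to C$ of the correct type form a countably complete ultrafilter $\cW_L$.
\item[(F5)] (Woodin, Martin; see \cite{La} and \cite{MS}.) Every set of reals is Suslin, and hence homogeneously Suslin via a tree on an ordinal below $\Theta$.
\end{itemize}

\subsection{Ordinal definability below $\Theta$}\label{s:refl}

In this subsection and the next we allow a finite sequence $\vec\mu$ of measures on $\Theta$, which may be empty.

\begin{lemma}\label{refl}
Assume $\AD_\bR$, that $\Theta$ is regular, and that $V=L(\wp(\bR))[\vec\mu]$. Then $\DC$ holds, and every $a\in\hh$ that is $\OD_{\vec\mu}$ is $\OD^M$. If $\vec\mu$ is empty, then $a$ is definable from ordinals over some $L_\gamma(\Gamma_\beta)$ with $\beta,\gamma<\Theta$.
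\end{lemma}

\begin{proof}
Fix a set $p$. Let $N=(L_\delta(\wp(\bR))[\vec\mu],\in,\vec\mu)$ be a level that contains $p$ and $\hh$ and reflects a large enough fragment of $V$. In particular, some map from $\delta\times\wp(\bR)$ onto $N$ is definable over $N$.

For $\omega\le\beta<\Theta$, let $Z_\beta$ be the set of points definable over $N$ from $p$ and members of $\Gamma_\beta$. It contains all reals and is a surjective image of $\bR$, so each $\bigcap(\mu_i\cap Z_\beta)$ is nonempty. Let $c(\beta)<\Theta$ be the least ordinal above $\beta$, above $Z_\beta\cap\Theta$, and above the least element of each of these intersections. Let $\kappa$ be the $\omega_1$-th closure point of $c$, and let $Z=Z_\kappa=\bigcup_{\beta<\kappa}Z_\beta$. Since Wadge rank is definable, $Z\cap\Theta=\kappa$ and $Z\cap\wp(\bR)=\Gamma_\kappa$.

We check that $Z\prec N$. Suppose that a formula with parameters in $Z$ has a witness in $N$. The least $\beta$ such that some witness is the image of a pair in $\delta\times\Gamma_\beta$ belongs to $Z$, so $\beta<\kappa$. Fix a suitable member of $\Gamma_\beta$ and minimize the ordinal coordinate. The resulting witness is in $Z$.

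If $p$ is a relation without maximal elements, then so is its restriction to $Z$. Pull this restriction back to $\bR$ and uniformize it, using $\AD_\bR$. Iterating the uniformizing function proves $\DC$.

Now choose $N$ and a tuple of ordinals $p$ so that $a$ is definable over $N$ from $p$. Then $Z$ contains $a$ and a map from $\bR$ onto the transitive closure of $\{a\}$. So the transitive collapse of $Z$ fixes $a$. The collapsed structure is $\bar N=L_\gamma(\Gamma_\kappa)[\bar\mu_1,\dots,\bar\mu_n]$, where $\gamma<\Theta$ and $\bar\mu_i=\{Y\cap\kappa:Y\in\mu_i\cap Z\}$.

Every countable subset of $\mu_i\cap Z$ lies in some $Z_\beta$ with $\beta<\kappa$, so its intersection has an element below $c(\beta)<\kappa$. By (F2), $\bar\mu_i$ extends to an ultrafilter $U_i$ on $\kappa$. Since $\bar\mu_i$ already measures every subset of $\kappa$ in $\bar N$, we have $U_i\cap\bar N=\bar\mu_i$. Hence $\bar N=L_\gamma(\Gamma_\kappa)[U_1,\dots,U_n]$. By (F2) in $M$, each $U_i$ is $\OD^M$. So $\bar N$ is $\OD^M$, and so is $a$.
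\end{proof}

Under $(*)$, the lemma applies in $M$ with $\vec\mu$ empty. Thus $a\in\hh$ is $\OD^M$ if and only if $a$ is definable from ordinals over some $L_\gamma(\Gamma)\in\hh$, where $\Gamma\subseteq\wp(\bR)$ is closed under complements and continuous preimages. This condition is $\Sigma_1$ over $\hh$ in the parameter $\bR$. Ordering sets by their least such definitions gives a bijection
\[
o:\Theta\to\hh\cap\OD^M
\]
that is definable over $\hh$. We call $\iota$ the \emph{index} of $o(\iota)$. We record two facts.

\begin{itemize}
\item[(A)] Every element of $\hh$ belongs to some $o(\iota)$.
\item[(B)] For $Z\in\hh$, the indices of the $\OD^M$ subsets of $Z$ are bounded in $\Theta$.
\end{itemize}

For (A), use the set of all $x$ for which the transitive closure of $\{x\}$ is coded in $\Gamma_\beta$, with $\beta$ large. For (B), fix a surjection from $\bR$ onto $Z$, coded by $A\subseteq\bR$. The preimages of the $\OD^M$ subsets of $Z$ are ordinal definable from $A$. By (F3) and Wadge's lemma, their Wadge ranks are bounded. So these subsets form a surjective image of $\bR$, and regularity gives (B).

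In particular, $\Theta$ is inaccessible in $\HOD^M$, and for $\lambda<\Theta$ the set of ultrafilters on the sets $\lambda^n$ belongs to $\hh$.

\subsection{$\HOD$ relative to the measures}\label{s:vop}

The next proof is Woodin's argument with Vop\v{e}nka algebras; compare \cite[\S2]{CLSSSZ} and \cite{AS}.

\begin{lemma}\label{vop}
Under the hypotheses of Lemma~\ref{refl}, $\HOD_{\vec\mu}=L[T,\vec\mu]$. Moreover, every measure on $\Theta$ is generated by its members in $L[T,\vec\mu]$.
\end{lemma}

\begin{proof}
Let $K=L[T,\vec\mu]\subseteq\HOD_{\vec\mu}$. Let $\mu_i^+$ be the filter generated by $\mu_i\cap K$, and let $V'=L(\wp(\bR))[\vec\mu^+]$, with the $\mu_i^+$ as predicates.

\medskip
\noindent\emph{Claim.} Every set of ordinals definable in $V'$ from ordinals belongs to $K$.

\medskip
Let $\mathbb Q$ consist of the nonempty sets $p\in\hh\cap\OD^M$ with $p\subseteq\wp(\bR)^n$ for some $n=n_p$. Put $q\le p$ if every tuple in $q$ extends a tuple in $p$. Identifying conditions with their indices, we can compute $\mathbb Q$ from $T$, so $\mathbb Q\in K$. Let $g:\omega\to\wp(\bR)$ be $V$-generic for the forcing of finite sequences, and let $G=\{p:g\rest n_p\in p\}$. This is a filter, and every condition belongs to $G$ for a suitable $g$.

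The filter $G$ is $K$-generic. To see this, let $D\in K$ be dense. The set of tuples in $\Gamma_\beta^n$ having no extension in $\bigcup D$ is $\OD_{\vec\mu}$, and hence $\OD^M$ by Lemma~\ref{refl}. If it were nonempty, it would be a condition with no extension in $D$. So it is empty for all $\beta$ and $n$, and by genericity $G$ meets $D$.

From $G$ and $T$ we can read off whether $g(m)$ is a singleton $\{y\}$ with $y(i)=j$, and whether $g(m)\subseteq g(n)$. So a single name in $K$ evaluates to $\wp(\bR)^V$ for every $g$. Thus $V'$ is definable in $K[G]$, uniformly in $g$. Since every condition lies in some such $G$, a statement about $V'$ with ordinal parameters is true if and only if the trivial condition forces it over $K$. This proves the Claim.

\medskip
Let $\nu$ be a measure on $\Theta$, and let $Y\in\nu\cap V'$. Then $Y$ is definable in $V'$ from ordinals and a member of some $\Gamma_\beta$. Varying the latter, we obtain a family $\langle Y_B:B\in\Gamma_\beta\rangle$ of subsets of $\Theta$ that includes $Y$ and is definable in $V'$ from ordinals. Call two ordinals equivalent if they belong to the same sets $Y_B$. By $\bR$-completeness, one equivalence class belongs to $\nu$. This class is contained in $Y$. It is definable in $V'$ from ordinals, since it is the class of any of its members, so it lies in $K$.

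Taking $\nu=\mu_i$ gives $\mu_i\cap V'=\mu_i^+\cap V'$. Hence $V'=V$. The Claim now gives $\HOD_{\vec\mu}\subseteq K$, and the preceding paragraph gives the second assertion.
\end{proof}

\subsection{Local operations on homogeneity systems}\label{s:hom}

Assume $(*)$ until the end of Subsection~\ref{s:comp}. A \emph{tower} on $\lambda<\Theta$ is a sequence $\langle U_n:n<\omega\rangle$, where $U_n$ is an ultrafilter on $\lambda^n$ and $U_{n+1}$ projects to $U_n$. It is \emph{complete} if, whenever $B_n\in U_n$ for all $n$, some $u\in\lambda^\omega$ has $u\rest n\in B_n$ for all $n$. Let $j_{n,n+1}$ be the natural map between the ultrapowers of the ordinals by $U_n$ and $U_{n+1}$. As usual,
\begin{equation}\label{ill}
\text{the tower is incomplete}\iff\exists\langle\beta_n\rangle\in\Theta^\omega\ \forall n\ \ \beta_{n+1}<j_{n,n+1}(\beta_n).
\end{equation}
For the forward direction use the rank function of a wellfounded tree with levels of measure one. For the converse choose functions representing the $\beta_n$.

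A \emph{$k$-ary system} on $\lambda$, for $k\ge1$, assigns to each $s\in(\omega^n)^k$ an ultrafilter $m_s$ on $\lambda^n$, so that $m_x=\langle m_{x\rest n}:n<\omega\rangle$ is a tower for each $x\in\bR^k$. Put
\[
A(m)=\{x\in\bR^k:m_x\text{ is complete}\}.
\]
By (F5), every relation on $\bR$ has this form. We freely regard a system on $\lambda$ as a system on any larger ordinal.

An operation $\Phi$ taking tuples of systems on $\lambda$ to systems on some $\lambda'<\Theta$ is \emph{local} if it is definable over $\hh$ from $\lambda$, and for each $s$ the value $\Phi(\vec m)_s$ depends only on the values of $\vec m$ at a fixed finite set of places. Compositions of local operations are local.

The following construction is due to Kunen and Martin; see \cite{Ke}. We give the proof because we need locality, and because our systems do not come with a tree.

\begin{lemma}\label{flip}
For each infinite $\lambda<\Theta$ and each $k\geq1$, there is a local operation $\Phi$ on $(k+1)$-ary systems on $\lambda$ such that
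\[
A(\Phi(m))=\{x\in\bR^k:\forall y\ (x,y)\notin A(m)\}.
\]
\end{lemma}

\begin{proof}
Let $\kappa>\lambda$ be least as in (F4). Let $\lambda'$ be the supremum of the ordinals $j_U(\kappa)$, for ultrafilters $U$ on the sets $\lambda^n$. By (F1) and (B), $\lambda'<\Theta$. Enumerate $\omega^{<\omega}$ recursively as $\langle t_i:i<\omega\rangle$ with $|t_i|\le i$. Give
\[
L_n=\{(t_i,u):i<n,\ u\in\lambda^{|t_i|}\}
\]
the Kleene--Brouwer order of $(\omega\times\lambda)^{<\omega}$. This is a wellorder of type less than $\kappa$.

For $s\in(\omega^n)^k$, $h:L_n\to\kappa$ and $i<n$, let $\beta_i(h)$ be the ordinal represented by $u\mapsto h(t_i,u)$ in the ultrapower by $m_{s\rest|t_i|,\,t_i}$. Define $\Phi(m)_s$ to be the image of $\cW_{L_n}$ under $h\mapsto\langle\beta_i(h):i<n\rangle$. If $L'\subseteq L$, restriction preserves the correct type and so carries $\cW_L$ to $\cW_{L'}$. Hence $\Phi(m)$ is a system on $\lambda'$, and $\Phi$ is local. Fix $x$, and abbreviate $m_{x\rest|t|,\,t}$ by $m_t$.

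Suppose that $\Phi(m)_x$ is complete. Then there is a sequence $\langle\beta_i:i<\omega\rangle$ each of whose initial segments comes from an increasing $h$. Whenever $t_{i'}$ properly extends $t_i$, the ordinal $\beta_{i'}$ is below the natural image of $\beta_i$. By (\ref{ill}), $m_{x,y}$ is incomplete for every $y$.

Suppose conversely that $m_{x,y}$ is incomplete for every $y$. We first find a wellfounded tree $S$ on $\omega\times\lambda$ with $\{u:(t,u)\in S\}\in m_t$ for all $t$. Fix a surjection $\pi:\bR\to\bigcup_n\wp(\lambda^n)$. For a Turing degree $d$, put $(t,u)\in S^d$ if
\[
u\rest i\in\pi(z)\quad\text{whenever } i\le|t|,\ z\le_Td,\text{ and }\pi(z)\in m_{t\rest i}.
\]
The sections of $S^d$ have measure one. Suppose that every $S^d$ is illfounded, and let $(y_d,u_d)$ be its leftmost branch. Then $y_d$ has a constant value $y$ on a cone. Given sets $B_n\in m_{y\rest n}$, choose $d$ in this cone computing a code for each $B_n$. Then $u_d\rest n\in B_n$ for all $n$. So $m_{x,y}$ is complete, a contradiction. Let $S$ be a wellfounded $S^d$.

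Now let $B_n\in\Phi(m)_{x\rest n}$ for each $n$. For $i<n$, the ordinal $\beta_i(h)$ depends only on the restriction of $h$ to $S\cap L_n$. Since restriction carries $\cW_{L_n}$ to $\cW_{S\cap L_n}$, there is a club $C_n$ such that every $h:S\cap L_n\to C_n$ of the correct type has $\langle\beta_i(h):i<n\rangle\in B_n$. The Kleene--Brouwer order wellorders $S$ in type less than $\kappa$, so there is an $h:S\to\bigcap_nC_n$ of the correct type. The sequence $\langle\beta_i(h):i<\omega\rangle$ passes through all the $B_n$. Thus $\Phi(m)_x$ is complete.
\end{proof}

In first order structures $(\bR;A_1,\dots,A_r)$ we always allow a symbol for each $\Pi^0_1$ relation on $\bR$. Every projective statement about $A_1,\dots,A_r$ is then first order.

\begin{lemma}\label{formulas}
For each first order formula $\varphi(x_1,\dots,x_k)$ and each $\lambda\in[\omega_1,\Theta)$, there is a local operation $\Phi_\varphi$ on systems on $\lambda$ such that $A(\Phi_\varphi(m^1,\dots,m^r))$ is the relation defined by $\varphi$ in $(\bR;A(m^1),\dots,A(m^r))$.
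\end{lemma}

\begin{proof}
Adding, permuting and identifying variables are local operations. This handles the atomic formulas that involve the $A(m^i)$.

Let $\rho_n$ be the $n$-th power of the club ultrafilter on $\omega_1$, with its coordinates reversed. The $\rho_n$ form a tower that concentrates on decreasing sequences, so it is incomplete. Given a recursive tree, define a system that is principal at $(0,\dots,0)$ while $s$ stays in the tree, and that follows $\langle\rho_n\rangle$ on the remaining coordinates once $s$ has left it. This handles the $\Pi^0_1$ relations.

Given $k$-ary systems $m^0$ and $m^1$, define a $(k+1)$-ary system by $m_{s,t}=m_s^{\min(t(0),1)}$ for nonempty $t$. Lemma~\ref{flip} turns it into a system for the complement of $A(m^0)\cup A(m^1)$. This gives all Boolean connectives, and Lemma~\ref{flip} then gives the quantifiers.
\end{proof}

We also need a form of Kunen's analysis of subsets of an ordinal.

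\begin{lemma}\label{types}
Let $0<\eta<\Theta$. Let $\pi_0$ map $\bR$ onto $\wp(\eta)$, and let $\pi_1$ map $\bR$ onto the set of ultrafilters on $\eta$. There is a $G:\bR^{<\omega}\to\bR$ such that every nonempty countable $\sigma$ closed under $G$ satisfies
\begin{equation}\label{good}
\forall\xi<\eta\ \exists u\in\sigma\ \forall x\in\sigma\ \big(\pi_0(x)\in\pi_1(u)\leftrightarrow\xi\in\pi_0(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, by (F3), almost every $\sigma$ has a least counterexample $\xi_\sigma$. The sets that contain $\xi_\sigma$ for almost all $\sigma$ form an ultrafilter $\pi_1(u)$ on $\eta$. By fineness and normality, almost every $\sigma$ contains $u$ and satisfies $\pi_0(x)\in\pi_1(u)\leftrightarrow\xi_\sigma\in\pi_0(x)$ for all $x\in\sigma$. This contradicts the choice of $\xi_\sigma$.
\end{proof}

\subsection{Lifting countable models}\label{s:lift}

\begin{definition}
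A countable set $D\subseteq\Theta$ is \emph{closed} if it is closed under all functions $\Theta^n\to\Theta$, for $n<\omega$, that are definable over $\hh$ without parameters. For closed $D$, a \emph{$D$-model} is a countable structure $W$ for the language of set theory whose ordinals are exactly the members of $D$, and such that
\[
W\models\varphi(\vec\alpha)\iff\hh\models\varphi(\vec\alpha)
\]
for all formulas $\varphi$ and all $\vec\alpha\in D^{<\omega}$.
\end{definition}

A $D$-model is an $\omega$-model, and we identify its reals with actual reals. It need not be isomorphic to an elementary substructure of $\hh$ by a map fixing $D$. If $a=o(\iota)$ with $\iota\in D$, we write $a^W$ for $o(\iota)$ as computed in $W$.

\begin{lemma}\label{extend}
Let $D\subseteq D'$ be closed, with $D'\cap\sup D=D$. Then every $D$-model $W$ has an elementary extension that is a $D'$-model.
\end{lemma}

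\begin{proof}
Let $\Sigma$ be the union of the elementary diagram of $W$ and the theory of $\hh$ with constants for the members of $D'$. The two parts share the constants in $D$. Any finite part of the diagram of $W$ yields an existential statement about members of $D$, and this statement holds in $\hh$. So $\Sigma$ is consistent.

We use the omitting types theorem to omit the type of an ordinal outside $D'$. Let $a\in W$ and $\vec\alpha\in(D')^{<\omega}$, and let $\psi(v,a,\vec\alpha)$ imply that $v$ is an ordinal. It suffices to find $\beta\in D'$ such that
\[
\Sigma\vdash\exists v\,\psi(v,a,\vec\alpha)\to\psi(\beta,a,\vec\alpha).
\]

By (A) in $W$, there is a set $Z$ with index in $D$ such that $W\models a\in Z^W$. For $b\in Z$, let $f(b)$ be the least $v$ with $\hh\models\psi(v,b,\vec\alpha)$, or $0$ if there is none. Let $P$ be the equivalence relation $f(b)=f(b')$ on $Z$. Its index is in $D'$, because $D'$ is closed. By (B) for $Z\times Z$, that index is below a member of $D$. Hence it is in $D$.

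Every class of $P$ is $\OD^M$, and $W$ believes the same of $P^W$. So there is a class $Z_1$ of $P$, with index in $D$, such that $W\models a\in Z_1^W$. The constant value $\beta$ of $f$ on $Z_1$ belongs to $D'$, and it is as required.
\end{proof}

\begin{lemma}\label{lift}
To each closed $D$ and each $D$-model $W$ one can assign a map $\ell_W:W\to\hh$ with the following properties.
\begin{enumerate}
\item[(a)] $\ell_W$ is $\Sigma_0$-elementary, and $\ell_W(\bR^W)=\bR$.
\item[(b)] If $W\prec W'$, where $W'$ is a $D'$-model and $D\subseteq D'$, then $\ell_{W'}$ extends $\ell_W$.
\item[(c)] If $a$ has its index in $D$, then $\ell_W(a^W)$ is $\OD^M$.
\item[(d)] If $\eta\in D$ and $\xi<\ell_W(\eta)$, then there is an ultrafilter $U$ on $\eta$, with index in $D$, such that for every $Z$ that $W$ believes is a subset of $\eta$,
\[
W\models Z\in U^W\iff\xi\in\ell_W(Z).
\]
\end{enumerate}
\end{lemma}

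\begin{proof}
\emph{Lifting systems.} Let $m$ be a system in the sense of $W$. By (F2), each $m_s$ is $o(\iota_s)^W$ for some $\iota_s\in D$. Put $m_s^*=o(\iota_s)$. Being an ultrafilter and projecting to another one are statements about indices, so $m^*$ is a true system. If $\Phi$ is local, then the index of $\Phi(\vec m)_s$ is determined by a statement about finitely many indices. Therefore
\begin{equation}\label{commute}
(\Phi^W(\vec m))^*=\Phi(\vec m^*).
\end{equation}

Let $x$ be a tuple of reals of $W$. If $W$ believes that $m_x$ is incomplete, it has a sequence as in (\ref{ill}). Each of the inequalities concerns finitely many members of $D$, so it is true, and $m^*_x$ is incomplete. If $W$ believes that $m_x$ is complete, apply this observation to the system for the complement of $A(m)$ given by Lemma~\ref{formulas}. By (\ref{commute}), $m_x^*$ is complete. Thus $W\models x\in A(m)$ if and only if $x\in A(m^*)$.

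Applying this equivalence to the systems $\Phi_\varphi^W(\vec m)$, and using (\ref{commute}) again, we obtain
\begin{equation}\label{elem}
(\bR^W;A(m^1)^W,\dots,A(m^r)^W)\prec(\bR;A((m^1)^*),\dots,A((m^r)^*)).
\end{equation}
In particular, $A(m^*)$ depends only on $A(m)^W$. So every relation $A\in W$ on $\bR^W$ has a well defined lift $A^*$, and this lift does not change when $W$ is replaced by $W'$ as in (b).

\emph{Lifting sets.} In $W$, let $\pi$ be a surjection from $\bR$ onto a transitive set $c$. Let $\varepsilon$ and $\approx$ be the pullbacks of membership and equality. By $\DC$ it is a projective statement that $(\bR,\varepsilon)/{\approx}$ is wellfounded and extensional. By (\ref{elem}), this statement holds of $\varepsilon^*$ and $\approx^*$. Let $\pi^*:\bR\to c^*$ be the resulting transitive collapse, and define
\[
\ell_W(\pi(x))=\pi^*(x)\qquad(x\in\bR^W).
\]

To see that this is independent of $\pi$, it suffices to consider a second surjection $\pi':\bR\to c'$ in $W$ with $c\subseteq c'$. The relation $I=\{(x,y):\pi(x)=\pi'(y)\}$ induces an isomorphism of the first quotient with a transitive part of the second. By (\ref{elem}), so does $I^*$. Hence $\pi^*(x)=(\pi')^*(y)$ whenever $I(x,y)$. Thus $\ell=\ell_W$ is well defined on all of $W$, and (b) holds.

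A $\Sigma_0$ formula can be evaluated in any transitive set containing its parameters. So (\ref{elem}) shows that $\ell$ is $\Sigma_0$-elementary. It follows that $\ell$ fixes $\omega$ and every real of $W$, and that $\ell(\bR^W)\subseteq\bR$.

For the reverse inclusion, take $\pi$ with $\pi(r)=\bR^W$ for some $r$. Let $x_{ij}$ be a $\pi$-code of the pair $(i,j)$, and let $J=\{(x,y)\in\bR^2:\pi(x)=y\}$, computed in $W$. The statements
\[
\forall y\,\exists x\,(x\mathrel\varepsilon r\wedge J(x,y))
\quad\text{and}\quad
\forall x,y\,\big(J(x,y)\to(x_{ij}\mathrel\varepsilon x\leftrightarrow y(i)=j)\big)
\]
pass to $\varepsilon^*$ and $J^*$, for all $i,j$. So every real belongs to $\pi^*(r)=\ell(\bR^W)$. This proves (a).

\emph{Clauses (c) and (d).} Being $\OD^M$ is $\Sigma_1$ in the parameter $\bR$, so (c) follows from (a).

For (d), choose $\pi_0,\pi_1,G\in W$ as in Lemma~\ref{types} for $\eta$. Finite and countable sequences of reals are coded by reals. So the conclusion of that lemma is $\Sigma_0$ in $\bR,\eta,\pi_0,\pi_1,G$, and it holds of their images under $\ell$. The countable set $\sigma=\bR^W$ is closed under $\ell(G)$. By (\ref{good}), there is $u\in\bR^W$ such that for all $x\in\bR^W$,
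\[
W\models\pi_0(x)\in\pi_1(u)\iff\xi\in\ell(\pi_0(x)).
\]
In $W$, the map $\pi_0$ is onto $\wp(\eta)$, and the ultrafilter $\pi_1(u)$ has an index $\iota\in D$. Take $U=o(\iota)$.
\end{proof}

\subsection{The comparison of measures}\label{s:comp}

\begin{theorem}\label{compare}
Assume $(*)$. Let $K$ be an inner model of $\mathrm{ZFC}$ such that $T\in K$ and every bounded subset of $\Theta$ in $K$ is $\OD^M$. Let $E,F\in K$ be distinct nonprincipal $\Theta$-complete ultrafilters on $\Theta$ in the sense of $K$, both having the countable intersection property in $V$.

Then, after interchanging $E$ and $F$ if necessary, there is $g:\Theta\to\Theta$ in $K$ such that for all $Y\in\wp(\Theta)\cap K$,
\begin{equation}\label{ket}
Y\in E\iff\{\alpha: o(g(\alpha))\text{ is an ultrafilter on }\alpha\text{ containing }Y\cap\alpha\}\in F.
\end{equation}
\end{theorem}

\begin{proof}
Note that $K$ can compute the index of $Y\cap\alpha$ from $T$, $Y$ and $\alpha$. So it can compute the set in (\ref{ket}) from $T$, $Y$ and $g$. Let $N=(H_\chi)^K$, for a large regular cardinal $\chi$ of $K$.

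A \emph{node} is a pair $s=(X,W)$, where $X\prec N$ is countable and contains $\Theta,T,E,F$, and $W$ is an $(X\cap\Theta)$-model. The set $X\cap\Theta$ is closed because $T\in X$. Nodes exist: by $\DC$, take a countable elementary substructure of a large $V_\delta$ containing the relevant objects, and intersect it with $N$ and with $\hh$. A node $(X',W')$ \emph{extends} $(X,W)$ if $X\subseteq X'$ and $W\prec W'$. The union of an $\omega$-chain of nodes is a node.

Given a node $(X,W)$, choose $\xi\in\bigcap(E\cap X)$, and put
\[
X[\xi]=\{f(\xi):f\in X\text{ is a function with domain }\Theta\}\prec N.
\]
For $Y\in X\cap\wp(\Theta)$, we have $Y\in E$ if and only if $\xi\in Y$. In particular, $\xi\ge\sup(X\cap\Theta)$. If $f\in X$ and $f(\xi)<\beta\in X\cap\Theta$, then $\Theta$-completeness makes $f$ constant on a set in $E\cap X$, so $f(\xi)\in X$. Thus $X[\xi]\cap\Theta$ end extends $X\cap\Theta$. By Lemma~\ref{extend}, $(X,W)$ has an extension of the form $(X[\xi],W')$. We call it an \emph{$E$-successor with seed $\xi$}, and we define $F$-successors in the same way.

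For a node $s=(X,W)$ and $Y\in X\cap\wp(\Theta)$, put
\[
\kappa_s=\sup_{\beta\in X\cap\Theta}\ell_W(\beta),
\qquad
Y^s=\bigcup_{\beta\in X\cap\Theta}\ell_W\big((Y\cap\beta)^W\big).
\]
This makes sense because the index of $Y\cap\beta$ lies in $X$. By Lemma~\ref{lift}(a), $Y^s\cap\ell_W(\beta)=\ell_W((Y\cap\beta)^W)$. By Lemma~\ref{lift}(b), if $t$ extends $s$, then
\begin{equation}\label{cohere}
\kappa_s\le\kappa_t\quad\text{and}\quad Y^t\cap\kappa_s=Y^s.
\end{equation}

\medskip
\noindent\emph{Claim 1.} Each $Y^s$ is $\OD^M$.

\medskip
Let $(X[\xi],W')$ be an $E$-successor of $s$. Then $\kappa_s\le\ell_{W'}(\xi)$, so $Y^s=\ell_{W'}((Y\cap\xi)^{W'})\cap\kappa_s$. Now apply Lemma~\ref{lift}(c).

\medskip
Say that $s$ \emph{decides} $Y$ if, for any two extensions $t,t'$ of $s$, the sets $Y^t$ and $Y^{t'}$ agree below $\min(\kappa_t,\kappa_{t'})$. If $s$ decides $Y$, then so does every extension of $s$.

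\medskip
\noindent\emph{Claim 2.} If $s=(X,W)$ is a node and $Y\in X\cap\wp(\Theta)$, then some extension of $s$ decides $Y$.

\medskip
Suppose not. By $\DC$ there are nodes $s_u$, for $u\in2^{<\omega}$, with $s_\emptyset=s$, such that $s_{u0}$ and $s_{u1}$ extend $s_u$ and witness that $s_u$ does not decide $Y$. For $z\in2^\omega$, let $s_z$ be the union of the chain $\langle s_{z\rest n}:n<\omega\rangle$. By (\ref{cohere}), the map $z\mapsto Y^{s_z}$ is injective. By Claim 1, its values are $\OD^M$. This wellorders $2^\omega$, contrary to $\AD$.

\medskip
Using Claim 2 and bookkeeping, build an $\omega$-chain of nodes whose union $s=(X,W)$ decides every $Y\in X\cap\wp(\Theta)$. Let $t=(X[\xi],W_0)$ be an $E$-successor of $s$ with seed $\xi$, and let $t'=(X[\zeta],W_1)$ be an $F$-successor of $s$ with seed $\zeta$. Put $\xi^*=\ell_{W_0}(\xi)<\kappa_t$ and $\zeta^*=\ell_{W_1}(\zeta)<\kappa_{t'}$. For $Y\in X\cap\wp(\Theta)$,
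\[
Y\in E\iff\xi^*\in Y^t,
\qquad
Y\in F\iff\zeta^*\in Y^{t'}.
\]
If $\xi^*=\zeta^*$, then $E\cap X=F\cap X$, because $s$ decides all these sets. By elementarity $E=F$, which is false. So by symmetry we may assume that $\xi^*<\zeta^*$.

Apply Lemma~\ref{lift}(d) to $W_1$, $\zeta$ and $\xi^*$, obtaining an ultrafilter $U$ on $\zeta$ whose index lies in $X[\zeta]$. For $Y\in X\cap\wp(\Theta)$, using again that $s$ decides $Y$, we have
\[
Y\in E\iff\xi^*\in Y^{t'}\iff\xi^*\in\ell_{W_1}\big((Y\cap\zeta)^{W_1}\big)\iff Y\cap\zeta\in U.
\]
Write the index of $U$ as $g(\zeta)$, where $g:\Theta\to\Theta$ is in $X$. For $Y\in X\cap\wp(\Theta)$, the set in (\ref{ket}) belongs to $X$, so it is in $F$ exactly when it contains $\zeta$. Hence (\ref{ket}) holds for all such $Y$. Since $X\prec N$, it holds for all $Y\in\wp(\Theta)\cap K$.
\end{proof}

\subsection{Proof of the main theorem}

Assume the hypotheses of Theorem~\ref{main}. Then $\Theta$ is regular, and $(*)$ holds by Lemma~\ref{refl}.

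\emph{Clause 2.} Let $\nu_0\ne\nu_1$ be measures on $\Theta$. Then $V=L(\wp(\bR))[\mu,\nu_0,\nu_1]$. By Lemmas~\ref{refl} and~\ref{vop}, the model $K=L[T,\mu,\nu_0,\nu_1]$ satisfies the hypotheses of Theorem~\ref{compare}, and $\nu_i\cap K$ generates $\nu_i$. So we may assume that (\ref{ket}) holds for $E=\nu_0\cap K$, $F=\nu_1\cap K$ and some $g$. The ultrafilter
\[
\big\{Y\subseteq\Theta:\{\alpha:Y\cap\alpha\in o(g(\alpha))\}\in\nu_1\big\}
\]
contains $\nu_0\cap K$, and therefore equals $\nu_0$. Thus $\nu_0<_k\nu_1$.

The wellfoundedness of $<_k$ is known (see \cite{Go}), and the argument is short. Suppose that $\nu_{n+1}<_k\nu_n$ for all $n$, with witnesses $\langle U^n_\alpha\rangle$. Let $\sigma\subseteq\wp(\Theta)$ be countable, contain $\Theta$, and be closed under the maps $Y\mapsto\{\alpha:Y\cap\alpha\in U^n_\alpha\}$. Put $\xi_n=\min\bigcap(\nu_n\cap\sigma)$. For every $Y\in\nu_{n+1}\cap\sigma$, we have $Y\cap\xi_n\in U^n_{\xi_n}$. Countable completeness gives $\xi_{n+1}<\xi_n$ for all $n$, which is impossible.

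A wellfounded relation satisfying trichotomy is a wellorder. So each measure on $\Theta$ is definable from its rank in $<_k$.

\emph{Clause 1.} Lemma~\ref{vop}, applied in $M$ to the empty sequence, gives $\HOD^M=L[T]$. By clause 2, $\mu$ is ordinal definable, so $\HOD=\HOD_\mu=L[T,\mu]$. By Lemma~\ref{refl}, the two models have the same bounded subsets of $\Theta$. Since $\Theta$ is inaccessible in $\HOD^M$, they have the same $V_\Theta$.

\emph{Clause 3.} We can now apply Theorem~\ref{compare} with $K=\HOD$ to the restrictions of two distinct normal measures. When $F$ is normal, (\ref{ket}) says that the function $\alpha\mapsto o(g(\alpha))\cap\HOD$ represents $E$ in $\Ult(\HOD,F)$. So any two distinct normal measures are comparable in $\lhd$, which is wellfounded because $\HOD\models\mathrm{ZFC}$.

Suppose that $\mu$ is normal and $\mu\lhd\nu$. Then $\Ult(\HOD,\nu\cap\HOD)$ contains $T$ and $\mu\cap\HOD$, and hence all of $L[T,\mu]=\HOD$. In particular it contains $\nu\cap\HOD$, which is impossible. So $\mu$ is the largest normal measure.

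\emph{Clause 4.} Both $\M_\mu$ and $E_\mu$ belong to $\HOD$. By clause 1, the universe of $\cH$ is $V_\Theta\cap\HOD$. So every subset of $\Theta$ in $\HOD$ belongs to $j(\cH)$, and by acceptability to $\M_\mu$. In particular, $T\in\M_\mu$. Finally, $\mu\cap\HOD$ is the component of $E_\mu$ at $\{\Theta\}$. Therefore $\HOD=L[T,\mu]\subseteq L[\M_\mu,E_\mu]$. This completes the proof of Theorem~\ref{main}. \qed

\section{Uniqueness of measures and some remarks}

It is shown in \cite{AS} that in a minimal model, a normal measure $\mu$ is determined by the height of $\M_\mu$. In fact only one height occurs.

\begin{corollary}
A minimal model of $\Theta ms$ has exactly one normal measure on $\Theta$.
\end{corollary}

\begin{proof}
By minimality, $V=L(\wp(\bR))[\mu]$ for every normal measure $\mu$. By clause 3 of Theorem~\ref{main}, each such $\mu$ is the largest one.
\end{proof}

The next corollary is an analogue of Kunen's uniqueness theorem for $L[U]$. It makes no assumption on the form of $V$.

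\begin{corollary}
Assume $\AD_\bR$. Let $\mu$ and $\nu$ be normal measures on $\Theta$ that concentrate on ordinals that are not measurable in $\HOD^M$. Then $L(\wp(\bR))[\mu]=L(\wp(\bR))[\nu]$, and the two measures agree on this model.
\end{corollary}

\begin{proof}
Work in $L(\wp(\bR))[\mu,\nu]$, and let $K=L[T,\mu,\nu]$. By Lemma~\ref{refl}, $K$ and $\HOD^M$ have the same $V_\Theta$. So $\Theta$ is not measurable in the ultrapower of $K$ by either measure, and neither of $\mu\cap K$ and $\nu\cap K$ belongs to the ultrapower by the other. By Theorem~\ref{compare}, $\mu\cap K=\nu\cap K$. By Lemma~\ref{vop}, the measures agree on $L(\wp(\bR))[\mu,\nu]$.
\end{proof}

We can also identify the $\Theta$-complete ultrafilters on $\Theta$ in $\HOD$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the map $\nu\mapsto\nu\cap\HOD$ is a bijection between the measures on $\Theta$ and the nonprincipal $\Theta$-complete ultrafilters on $\Theta$ of $\HOD$. The Ketonen order of $\HOD$ is linear on the latter.
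\end{corollary}

\begin{proof}
The map is injective by Lemma~\ref{vop}. Let $E$ be such an ultrafilter of $\HOD$. Every set is ordinal definable from a set of reals. So every $\bR$-indexed family of subsets of $\Theta$ is contained in an ordinal definable family $\langle Y_B:B\in\Gamma_\beta\rangle$ with $\beta<\Theta$.

Partition $\Theta$ according to the value of $\{B:\alpha\in Y_B\}$. This partition belongs to $\HOD$. By Lemma~\ref{refl} and (B), it has fewer than $\Theta$ pieces, so one piece belongs to $E$. That piece is contained in or disjoint from each $Y_B$. Hence $E$ generates an $\bR$-complete ultrafilter, and the map is surjective. Linearity follows from Theorem~\ref{compare}.
\end{proof}

Our results have two limitations. First, they reduce the structure of $\HOD$ to that of $\HOD^M$ below $\Theta$, but they do not show that the latter is a premouse. This is why clause 4 of Theorem~\ref{main} has an additional hypothesis.

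Second, we do not treat models built from infinitely many measures or from extenders. In particular, the question raised in \cite{AS} about minimal models in which $\Theta$ is a strong cardinal is not answered here. Theorem~\ref{compare} does apply in any such model whose $\HOD$ has no new bounded subsets of $\Theta$. The missing step is Lemma~\ref{refl}, whose proof uses the fact that a finite sequence of ordinal definable ultrafilters is ordinal definable.

\begin{question}
Assume $\AD_\bR$ and $V=L(\wp(\bR))[\mathcal U]$, where $\mathcal U$ enumerates all the normal measures on $\Theta$ in $<_k$-increasing order. Must $\HOD$ and $\HOD^M$ have the same bounded subsets of $\Theta$?
\end{question}

\end{document}
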